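\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uW}{\underline{W}}
\newcommand{\ep}{\mathfrak{p}}
\newcommand{\et}{\mathfrak{t}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\peq}{\preccurlyeq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Deformations of the Witt ring scheme over arbitrary bases}
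\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Deninger and Oh \cite{DO} characterize the Witt ring scheme $W$ by its Frobenius and Verschiebung morphisms. They fix a divisor stable set $T$ and study projective systems of ring schemes with operators $F_p$ and $V_p$ whose first member is an affine line. If the base ring is reduced and has no $T$-torsion, they prove that every such system is a specialization of $W^{(q)}$, the Witt vectors for the product $qxy$. In the unital case it is $W$ itself. For non-reduced rings without $T$-torsion their method leads to a one-dimensional problem which they leave open, and it does not apply in the presence of $T$-torsion. In this paper we allow arbitrary base rings.

Our first result needs neither Frobenius nor Verschiebung. For every divisor stable set $S$, the bare ring scheme $W_S$ has no non-trivial flat infinitesimal deformations over any base, even among non-commutative and non-unital ring schemes (Theorem \ref{rigid}). For finite $S$, being isomorphic to $W_S$ is an open condition in smooth affine families with connected fibres, and such families are \'etale locally trivial there (Theorem \ref{etale}).

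The triple $(W,F,V)$, on the other hand, is not rigid. Frobenius does not move but Verschiebung does, and Theorem \ref{unital} gives the universal deformation over all rings. For the big Witt vectors the answer is as follows. Over any ring with connected spectrum, a unital system is either killed by a prime number, or it is uniquely isomorphic to $W$ with the usual $F_p$ and with each $V_p$ replaced by
\[
V_p\circ\Big(1+\sum_{k\ge0}V_p^k\,c_{p,-k}+\sum_{k>0}c_{p,k}\,F_p^k\Big).
\]
Here the $c_{p,k}$ are uniquely determined $p$-typical Witt vectors, subject only to $p\,c_{p,k}=0$ and to a convergence condition. In the non-unital case we replace reducedness by a condition which is necessary and sufficient (Theorem \ref{line}). Theorem \ref{main} combines these results and contains the main theorem of \cite{DO}. It yields the universal deformation of $W^{(q)}$ at every point of $\spec\Z[q]$ other than the closed points $(p,q)$. At those points we do not determine the universal deformation. Example \ref{wild} shows that for $T=\N$ it involves all finite-dimensional commutative $\F_p$-algebras satisfying $x^p=0$.

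The method is to lift the Teichm\"uller map, using the rigidity of tori \cite{SGA}, and to recover the ring scheme from it. The second step, Proposition \ref{teich}, is a variant of Cartier's first theorem \cite{C}. For module schemes over the big Witt vectors the corresponding statement is proved by Lahoti and Manam \cite[\S1.2]{LM}, also by means of symmetric functions. A rigidity theorem of a related kind, for the ring stack underlying de Rham cohomology, is due to Mondal \cite{Mo}. A different response to torsion is to strengthen the axioms: Magidson \cite{Ma} characterizes $p$-typical Witt rings by a $\delta$-structure compatible with $V$. We keep the axioms of \cite{DO}.

\section{Ring schemes with a Teichm\"uller map}

Convention: Base rings $R$ and their algebras are commutative and unital. Ring schemes are associative and need not have a unit. They are commutative unless we say otherwise. For an affine ring scheme $M=\spec B$ we write $J\subset B$ for the ideal of the zero section. The letters $p$ and $l$ denote prime numbers.

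A non-empty set $S\subset\N=\{1,2,\dots\}$ is \emph{divisor stable} if it contains all divisors of its elements. We have $W_S=\spec R[x_d\mid d\in S]$, and we put $W=W_\N$. Multiplication by the Teichm\"uller vector $[t]$ sends $x_d$ to $t^dx_d$, so we give $x_d$ the degree $d$.

The map $x\mapsto\prod_d(1-x_dX^d)$ turns Witt addition into multiplication of power series, and it sends $[t_1]+\dots+[t_m]$ to $\prod_i(1-t_iX)$. Evaluation on these sums therefore identifies $\Oh(W)$ with the graded ring of symmetric functions over $R$. In particular, a function on $W_S$ or $W_S\times W_S$ is zero if it vanishes on all sums of Teichm\"uller vectors of invertible indeterminates. We refer to this fact as \emph{density}. It implies that an additive morphism from $W_S$ to an affine group scheme is determined by its value on $[t]\in W_S(R[t^{\pm1}])$.

A \emph{cocharacter} of a unital ring scheme $M=\spec B$ is a homomorphism $\tau:\G_m\to M^\times$. It defines a $\Z$-grading on $B$, in which $b$ has degree $n$ if $b(\tau(t)x)=t^nb(x)$.

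\begin{prop}\label{teich}
Let $M=\spec B$ be a unital, not necessarily commutative, ring scheme with a cocharacter $\tau$. Assume that $B$ is generated by homogeneous elements with degrees in the divisor stable set $S$. Then there is a unique homomorphism of ring schemes $f:W_S\to M$ with $f([t])=\tau(t)$.
\end{prop}

\begin{proof}
If $b$ has degree $n>0$, then $b(0)=0$ and $b(\tau(t))=t^nb(1)$. Hence $\tau$ extends to a multiplicative map $\A^1\to M$ with $\tau(0)=0$. The polynomials $b(\tau(t_1)+\dots+\tau(t_m))$ are symmetric, homogeneous of degree $n$, and compatible with setting $t_m=0$. They define an element $f^*(b)\in\Oh(W)$ of degree $n$. In this way we get a morphism $f:W\to M$ with $f(\sum[t_i])=\sum\tau(t_i)$. By density it is additive and multiplicative.

Let $d\notin S$, and let $b$ have degree $n\in S$. Then $d\nmid n$, so the homogeneous polynomial $f^*(b)$ vanishes on the $x_d$-axis. Such elements $b$ generate $B$, so $f(V_d[s])=0$. Since $x=\sum_dV_d[x_d]$ for Witt vectors with finite support, $f$ is independent of the $x_d$ with $d\notin S$. Thus $f$ factors through $W_S$. Uniqueness follows from density.
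\end{proof}

\section{Rigidity of Witt vector schemes}

Let $I\subset R$ be an ideal with $I^2=0$, and let $M$ be an affine ring scheme. For an $R$-algebra $C$, the kernel of $M(C)\to M(C/IC)$ is the additive group
\[
K(C)=\Hom_R(J/J^2,IC).
\]
Comultiplication maps $J$ into $J\otimes J$, so $K(C)^2=0$.

\begin{lemma}\label{lift}
Assume that $M$ is unital and is commutative modulo $I$. Then a cocharacter over $R/I$ has at most one lift to a cocharacter over $R$. It has one if it lifts as a morphism of schemes.
\end{lemma}

\begin{proof}
The comultiplication of an element of $J$ is symmetric modulo $I(J\otimes J)$. Hence $K(C)$ is central in $M(C)$. Two lifts differ by a factor $1+h(t)$, where $h\in K(R[t^{\pm1}])$ satisfies $h(st)=h(s)+h(t)$. Comparing coefficients gives $h=0$.

Let $\tau'$ be a lift as a morphism. Its values are invertible, and $\tau'(s)\tau'(t)=\tau'(st)(1+c(s,t))$ with $c\in K(R[s^{\pm1},t^{\pm1}])$. Associativity gives
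\[
c(s,t)+c(st,u)=c(s,tu)+c(t,u).
\]
Let $h(s)$ be the constant term of $c(s,u)$ with respect to $u$. Taking constant terms in the identity gives $c(s,t)=h(s)+h(t)-h(st)$. So $\tau'(1-h)$ is a cocharacter.
\end{proof}

\begin{theorem}\label{rigid}
Let $S$ be any divisor stable set, $R$ any ring and $I\subset R$ a nilpotent ideal. Let $M$ be a flat affine ring scheme over $R$, not assumed to be commutative or unital. Then every isomorphism of ring schemes $f_0:W_S\to M$ over $R/I$ lifts uniquely to an isomorphism over $R$.
\end{theorem}

\begin{proof}
We may assume $I^2=0$. A map of flat $R$-modules is bijective if it is bijective modulo $I$. Hence any lifts of the coordinates $x_d$ identify $B=\Oh(M)$ with a polynomial ring, and the maps $M(C)\to M(C/IC)$ are surjective.

Lift $f_0(1)$ to $e\in M(R)$. Replacing $e$ by $3e^2-2e^3$ makes it idempotent. The idempotent morphisms $x\mapsto ex$ and $x\mapsto xe$ reduce to the identity. So they are automorphisms, hence equal to the identity, and $M$ is unital.

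By Lemma \ref{lift} the cocharacter $f_0([t])$ has a unique lift $\tau$. For the resulting grading we may choose the lift of $x_d$ homogeneous of degree $d$. Proposition \ref{teich} gives $f:W_S\to M$. By density it lifts $f_0$, so it is an isomorphism. Any other lift also sends $[t]$ to $\tau(t)$ and therefore equals $f$.
\end{proof}

We now pass from infinitesimal to \'etale neighbourhoods.

\begin{lemma}\label{smooth}
Let $R$ be noetherian and let $M=\spec B$ be a smooth ring scheme with connected fibres.\\
a) The scheme of idempotents of $M$ is \'etale, and the functor of unit elements of $M$ is represented by an open subscheme of $\spec R$.\\
b) Let $S$ be finite, $M$ unital, and $\tau$ a cocharacter such that all degrees occurring in $J/J^2$ lie in $S$. Then $\tau$ extends to a homomorphism $f:W_S\to M$. It is an isomorphism if its differential at zero is.
\end{lemma}

\begin{proof}
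The fibres of $M$ are integral. An element of $1+J$ is thus a non-zero-divisor on each fibre, and by flatness in $B$. Krull's intersection theorem gives $\bigcap_nJ^n=0$. The same holds over every noetherian $R$-algebra.

a) Idempotents lift uniquely modulo ideals of square zero, so their scheme is \'etale. The locus where the universal idempotent $e$ acts as the identity on $J/J^2$ is open and closed. On this locus the idempotent morphism $x\mapsto x-ex$ pulls $J$ back into $J^2$, hence into $\bigcap J^n=0$. So this locus represents the unit elements. It maps to $\spec R$ by an \'etale monomorphism, which is an open immersion.

b) All degrees in $J^n/J^{n+1}$ are at least $n$. Since $\bigcap J^n=0$, the ideal $J^n$ has no non-zero homogeneous element of degree less than $n$, for $n\ge1$. So $J$ has only positive degrees, and the $J$-adic filtration is finite in each degree. Therefore homogeneous lifts of generators of $J/J^2$ generate $B$, and Proposition \ref{teich} applies. If the graded map $f^*$ is bijective on $J/J^2$, then it is bijective on all $J^n/J^{n+1}=\operatorname{Sym}^n(J/J^2)$, and hence bijective.
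\end{proof}

\begin{theorem}\label{etale}
Let $S$ be finite, $R$ any ring, and $M$ a smooth affine ring scheme over $R$ with connected fibres.\\
a) The functor $\Isom(W_S,M)$ is represented by a separated \'etale $R$-scheme. In particular, the points whose geometric fibre is isomorphic to $W_S$ form an open set, over which $M$ is \'etale locally isomorphic to $W_S$.\\
b) If $M$ is unital, the locus where two ring homomorphisms $W_S\to M$ agree is an open and closed subscheme of $\spec R$.
\end{theorem}

\begin{proof}
By the usual limit arguments we may assume that $R$ is noetherian, and by Lemma \ref{smooth}~a) that $M$ is unital. The group scheme $M^\times$ is closed in $M\times M$, hence affine. It is smooth because units lift modulo ideals of square zero. For a smooth affine group scheme $G$, the functor $\Hom(\G_m,G)$ is represented by a smooth separated scheme \cite[XI, Corollaire 4.2]{SGA}. By Lemma \ref{lift} the scheme $H=\Hom(\G_m,M^\times)$ is therefore \'etale and separated.

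a) The locus in $H$ where all degrees in $J/J^2$ lie in $S$ is open and closed. Over it we have the homomorphism $f$ of Lemma \ref{smooth}~b). The open subscheme where the differential of $f$ is invertible represents $\Isom(W_S,M)$.

b) By density, a homomorphism $g$ is determined by the idempotent $g(1)$ and the cocharacter $g([t])+1-g(1)$. Both are sections of separated \'etale schemes.
\end{proof}

\section{Ring laws on the affine line}\label{sec:line}

Let $N$ be the nilradical of $R$. Consider a ring scheme $M$ whose underlying scheme is $\A^1$, with a coordinate vanishing at zero. Write $\Sigma(X,Y)$ and $\Pi(X,Y)$ for its addition and multiplication. We call the coefficient $r$ of $XY$ in $\Pi$ the \emph{parameter} of $M$. The basic example is $\G^{(r)}$, with $\Sigma=X+Y$ and $\Pi=rXY$. By \cite[Lemma 6]{DO} these are the only examples over reduced rings. In general we therefore have
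\[
\Sigma\equiv X+Y,\qquad \Pi\equiv rXY\pmod N.
\]

The action of $M$ on its Lie algebra is a homomorphism of ring schemes
\[
\ell:M\to\G_a,\qquad \ell(X)=\partial_Y\Pi(X,0)\equiv rX\pmod N.
\]
A polynomial $X+\sum_{n\ge2}b_nX^n$ is an automorphism of $\A^1$ if and only if all $b_n$ lie in $N$. It follows that $M$ is unital if and only if $r\in R^\times$. In that case $\ell$ is the unique isomorphism $M\cong\G_a$.

We call an isomorphism $f:M\to\G^{(r)}$ \emph{strict} if $f'(0)=1$. Any isomorphism of $M$ with some $\G^{(r')}$ can be rescaled to a strict one with $\G^{(r)}$. Differentiation shows that a strict isomorphism satisfies
\begin{equation}\label{strict}
rf=\ell\qquad\text{and}\qquad f'(X)\,\partial_Y\Sigma(X,0)=1.
\end{equation}

\begin{theorem}\label{line}
For any ring $R$ and any $r\in R$ the following are equivalent.\\
i) Every $M$ as above with parameter $r$ is strictly isomorphic to $\G^{(r)}$.\\
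ii) For every prime $p$ the sequence
\begin{equation}\label{koszul}
0\longrightarrow N\xrightarrow{\;b\,\mapsto\,(pb,\,rb)\;}N\oplus N\xrightarrow{\;(c,d)\,\mapsto\,rc-pd\;}N
\end{equation}
is exact.\\
In this case the strict isomorphism is unique.
\end{theorem}

Condition ii) holds if $R$ is reduced, if $R$ is a $\Q$-algebra, or if $r$ is a unit. If $N$ is torsion free, it says that $r$ acts injectively on every $N/pN$.

\begin{proof}
Assume ii). Then no non-zero element of $N$ is killed both by $r$ and by a positive integer. Together with \eqref{strict} this gives uniqueness.

For $n\ge2$ put $\nu_n=p$ if $n$ is a power of a prime $p$, and $\nu_n=1$ otherwise. Let $C_n=((X+Y)^n-X^n-Y^n)/\nu_n$, a primitive integral polynomial. Suppose that in some coordinate $\Sigma\equiv X+Y$ and $\ell\equiv rX$ modulo degree $n$. By Lazard's lemma on symmetric cocycles \cite{La} we have
\[
\Sigma\equiv X+Y+cC_n,\qquad \ell\equiv rX+dX^n\qquad\text{modulo degree }n+1,
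\]
where $c,d\in N$. Additivity of $\ell$ gives $rc+\nu_nd=0$. So there is $b\in N$ with $c=-\nu_nb$ and $d=rb$: use ii) if $\nu_n\ne1$, and take $b=-c$ otherwise. In the coordinate $X+bX^n$ both congruences then hold with $c=d=0$.

In the limit we obtain a series $f=X+\sum_{n\ge2}b_nX^n$ with $b_n\in N$, such that $f(\Sigma(X,Y))=f(X)+f(Y)$ and $rf=\ell$. It satisfies \eqref{strict}. Since $\partial_Y\Sigma(X,0)$ is a unit of $R[X]$, both $f'$ and $rf$ are polynomials. So $nb_n=rb_n=0$, and hence $b_n=0$, for large $n$. Thus $f$ is a coordinate on $M$.

In this coordinate $\Sigma=X+Y$ and $\ell=rX$. The polynomial $D=\Pi-rXY$ is biadditive and has coefficients in $N$. Multiplicativity of $\ell$ gives $rD=0$. An additive polynomial has constant derivative, and $D$ has no term $XY$. Hence each coefficient of $D$ is killed by a positive integer, and $D=0$. This proves i).

Now assume that ii) fails for $p$. Suppose first that $pc=rc=0$ for some $0\neq c\in N$. Replacing $c$ by a power we may assume $c^2=0$. Then
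\[
\Sigma=X+Y,\qquad \Pi=rXY+cX^pY^p
\]
is a ring law with $\ell=rX$. A strict isomorphism $f$ would be additive with $rf=rX$. Then $f(\Pi)=f(rXY)+f(cX^pY^p)=\Pi$, whereas $rf(X)f(Y)=rXY$. This is a contradiction.

Suppose finally that the first map in \eqref{koszul} is injective, and that $(c,d)$ satisfies $rc=pd$ but is not in its image. Then $N$ embeds in the nil algebra
\[
\tilde N=N[1/p]\times_{N[1/pr]}N[1/r],
\]
in which no non-zero element is killed by both $p$ and $r$. The ring $R'=(R\oplus\tilde N)/\{(n,-n)\mid n\in N\}$ contains $R$ and $\tilde N$, with intersection $N$. The element $\mu=(c/p,d/r)\in\tilde N$ satisfies $p\mu=c$, $r\mu=d$ and $\mu\notin N$.

Choose $k$ maximal with $\mu^k\notin N$. Since $(p,r)^k\mu^k\subset N$, there is a multiple $\lambda=p^ir^j\mu^k\notin N$ with $p\lambda,r\lambda\in N$. Moreover $\lambda^m\in N$ for $m\ge2$. Transport the ring law of $\G^{(r)}$ over $R'$ by the inverse of $g=X+\lambda X^p$. Up to terms with coefficients in $\lambda^2\Z[r,\lambda]$ we get
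\[
\Sigma=X+Y-p\lambda\,C_p,\qquad
\Pi=rXY+r\lambda(X^pY+XY^p)-r^p\lambda X^pY^p.
\]
So this ring law is defined over $R$, and it has parameter $r$. If $f$ were a strict isomorphism over $R$, then $f$ and $g$ would both satisfy \eqref{strict}. The coefficient of $X^p$ in $f-g$ lies in $\tilde N$ and would be killed by $r$ and $p$. It would vanish, giving $\lambda\in N$, a contradiction.
\end{proof}

\section{Deformations of Frobenius and Verschiebung}

Fix a divisor stable set $T$, and write $S\peq T$ for its divisor stable subsets. Put
\[
S/m=\{d\mid dm\in S\},\quad S(p)=\{d\in S\mid p\nmid d\},\quad S_p=S\cap\{1,p,p^2,\dots\}.
\]

\begin{defn}
A \emph{system} over $R$ is an object of the category $\mathcal{AFV}_{T/R}$ of \cite{DO}. Thus it is a projective system $\uM=(M_S,\pi)_{S\peq T}$ of affine ring schemes such that $M_{\{1\}}\cong\A^1$ as a scheme and $M_S$ is the limit of the $M_{S_0}$ with $S_0\peq S$ finite. For $p\in S$ it carries ring homomorphisms $F_p:M_S\to M_{S/p}$ and additive morphisms $V_p:M_{S/p}\to M_S$. These commute with $\pi$ and satisfy
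\[
F_pV_p=p,\qquad F_pF_l=F_lF_p,\quad V_pV_l=V_lV_p,\quad F_lV_p=V_pF_l\quad(l\ne p).
\]
On points with values in any $R$-algebra one requires that $F_p(x)\equiv\pi(x)^p$ modulo $p$, and that the sequence
\begin{equation}\label{exact}
0\longrightarrow M_{S/p}\xrightarrow{V_p}M_S\xrightarrow{\pi}M_{S(p)}\longrightarrow0
\end{equation}
is exact. An \emph{$F$-isomorphism} is an isomorphism of projective systems of ring schemes which commutes with the $F_p$.
\end{defn}

It follows from \eqref{exact} that $M_S\cong\A^S$ as a scheme. Any $M$ as in section \ref{sec:line} gives a system $\uW^M=(W_S\circ M)_S$. For $M=\G_a$ and $M=\G^{(r)}$ we write $\uW$ and $\uW^{(r)}$.

When $p$ is fixed we write $M_j=M_{\{1,\dots,p^{j-1}\}}$, $F=F_p$ and $V=V_p$, and we denote the image of $x$ in $M_1$ by $x_0$. By \eqref{exact} the kernel of $M_j\to M_i$ is $V^iM_{j-i}$. The classical decomposition of big Witt vectors into $p$-typical ones holds for every system.

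\begin{lemma}\label{typical}
Let $\uM$ be a system over a $\Z_{(p)}$-algebra. Then
\[
(\pi F_m)_{m\in S(p)}:M_S\longrightarrow\prod_{m\in S(p)}M_{(S/m)_p}
\]
is an isomorphism of ring schemes. On the right, $\pi$, $F_p$ and $V_p$ act factor by factor. For $l\ne p$ we have $F_l(a)_m=a_{lm}$ and $V_l(a)_m=l\,a_{m/l}$, the latter being $0$ if $l\nmid m$. These formulas extend any system on $T_p$ to a system on $T$. An $F$-isomorphism between the restrictions of two systems to $T_p$ extends uniquely to $T$.
\end{lemma}

\begin{proof}
We may assume $S$ finite. For $l\neq p$, multiplication by $l$ on $M_{\{1\}}$ is $lX$ modulo $N$, hence invertible. By \eqref{exact} it is invertible on all $M_S$. For $l\in S$ the relation $F_lV_l=l$ now shows that $(\pi,F_l):M_S\to M_{S(l)}\times M_{S/l}$ is an isomorphism. The first claim follows by induction on $|S|$. The formulas follow from the relations in the definition, and the last two claims follow from the formulas.
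\end{proof}

We first determine all possible Verschiebungen on $\uW$. For $p\in T$ let $n=\sup\{i\mid p^i\in T\}\le\infty$. Consider families $c=(c_k)_{k\in\Z}$ of $p$-typical Witt vectors with $pc_k=0$, where
\[
c_k\in W_n(R)\ \ (k\ge0),\qquad c_{-k}\in W_{n-k}(R)\ \ (0<k<n),\qquad c_{-k}=0\ \ (k\ge n).
\]
We require that for each finite $j\le n$ almost all $c_k$ with $k>0$ vanish in $W_j(R)$. If $n\ge2$, let $U_p(R)$ be the set of all these families. If $n=1$, let $U_p(R)$ consist of those for which $1+c_0$ is a unit and the $c_k$ with $k>0$ are nilpotent. Put
\[
U_T(R)=\prod_{p\in T}U_p(R).
\]

To a family $c$ we attach the following endomorphism of each $W_j$, $j\le n$:
\begin{equation}\label{phi}
\phi_c(x)=\sum_{k\ge0}V^k(c_{-k}x)+\sum_{k>0}c_k[x_0^{p^k}].
\end{equation}
It is additive. Indeed, for $k>0$ we have $c_kF^kV=pc_kF^{k-1}=0$, so $c_k[x_0^{p^k}]=c_kF^k(\tilde x)$ for any lift $\tilde x$ of $x$ to $W_{j+k}$.

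\begin{prop}\label{versch}
Over any ring $R$, the families $(V'_p)$ which make $(W_S,\pi,F_p)$ a system correspond bijectively to the elements $c=(c_p)$ of $U_T(R)$. We have $V'_p=V_p(1+\phi_p)$. Here $\phi_p$ is the unique family of additive endomorphisms of the $W_S$, $S\peq T/p$, which is killed by $p$, commutes with $\pi$ and the $F_l$ for $l\ne p$, and equals $\phi_{c_p}$ on $p$-typical Witt vectors.
\end{prop}

We denote the resulting system by $\uW_c$.

\begin{proof}
\emph{Separation of the primes.} Exactness of \eqref{exact} means that $V'_p=V_p(1+\phi_p)$ with an additive automorphism $1+\phi_p$ of $W_{S/p}$. Every $S'\peq T/p$ has the form $S/p$, and the smallest such $S$ is $S'\cup pS'$. So compatibility with $\pi$ means that $\phi_p$ is an endomorphism of the projective system $(W_{S'})_{S'\peq T/p}$.

The relation $F_pV'_p=p$ says that $p\phi_p=0$. The relation $F_lV'_p=V'_pF_l$ says that $\phi_p$ commutes with $F_l$. Additive composites involving both $\phi_p$ and $\phi_l$ are killed by $p$ and $l$, so they vanish. Hence $V'_pV'_l=V'_lV'_p$ becomes
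\[
V_p(\phi_pV_l-V_l\phi_p)=V_l(\phi_lV_p-V_p\phi_l).
\]
The left side is killed by $p$ and the right side by $l$. So this holds if and only if $\phi_p$ commutes with $V_l$ and $\phi_l$ with $V_p$. We may therefore treat one prime at a time.

\emph{Reduction to $p$-typical vectors.} For finite $S$ and any ring $C$, induction with \eqref{exact} gives $W_S(C\otimes\Z_{(p)})=W_S(C)\otimes\Z_{(p)}$. So $W_S(C)$ and $W_S(C\otimes\Z_{(p)})$ have the same elements killed by $p$. A morphism $W_S\to W_S$ killed by $p$ is such an element, for $C=\Oh(W_S)$. Additivity and the commutation relations are equalities between such elements. The same applies to the existence of an inverse of $1+\phi_p$, which has the form $1+\psi$ with $p\psi=0$.

Hence we may replace $R$ by $R\otimes\Z_{(p)}$. By Lemma \ref{typical}, a family commuting with $\pi$ and the $F_l$ acts factor by factor through its $p$-typical part. Conversely, every compatible family of $p$-typical endomorphisms extends in this way, and the extension also commutes with the $V_l$.

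\emph{The $p$-typical case.} Let $\phi$ be an additive endomorphism of $W_j$ with $p\phi=0$ and $j$ finite. Every element of $W_j(R[t])$ is uniquely a finite sum
\[
\sum_{k,m}V^k(c_{k,m}[t]^m),\qquad c_{k,m}\in W_{j-k}(R),
\]
where $0\le k<j$, $m\ge0$, and $p\nmid m$ if $k>0$; cf.\ \cite[\S2]{LZ}. This is checked on the graded pieces of the $V$-filtration, using $V^k(V^{i-k}[a]\cdot[t]^m)=V^i[at^{mp^{i-k}}]$. Write $\phi([t])$ in this form. By uniqueness $pc_{k,m}=0$.

Let $\zeta$ be a primitive $l$-th root of unity, $l\ne p$. Ghost components show that $\sum_{i=0}^{l-1}[\zeta^i]^m\in W_j(\Z[\zeta])$ equals $l$ if $l\mid m$ and $0$ otherwise. Over $R\otimes\Z[\zeta]\supset R$ we get
\[
0=\sum_{i=0}^{l-1}\phi([\zeta^it])=\sum_{k,\ l\mid m}V^k(l\,c_{k,m}[t]^m).
\]
Hence $c_{k,m}=0$ unless $m$ is a power of $p$. By density $\phi$ has the form \eqref{phi}, with unique coefficients. Letting $j$ vary, we obtain exactly the families $c$ considered above.

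\emph{Invertibility.} For $n=1$ the condition in the definition of $U_p$ says that the polynomial $X+\phi_c(X)$ is an automorphism. Let $n\ge2$. In $W_2(R)$ we have
\begin{equation}\label{ptors}
p\cdot(a,b)=(pa,\ pb+(1-p^{p-1})a^p),
\end{equation}
and if this vanishes then $a^{p+1}=0$. So the $c_k$ with $k\ge0$ have nilpotent first coordinates, and $1+\phi_c$ is invertible on $W_1$. On $V^iW/V^{i+1}W$ with $i\ge1$ it is multiplication by $1+w_i$, where $w_i$ is the $i$-th ghost component of $c_0$. We have $pw_i=0$, and $w_i$ is nilpotent modulo $p$. So $w_i$ is nilpotent, and $1+\phi_c$ is invertible.
\end{proof}

\begin{rem}
The projection formula $xV_p'(y)=V_p'(F_p(x)y)$ is not among the axioms, but imposing it does not restore rigidity. It holds whenever $c_{p,k}=0$ for all $k\ne0$, because $\phi_p$ is then multiplication by $\phi_p(1)$.
\end{rem}

Now let $\uM$ be a system with $M_{\{1\}}$ unital, so that $M_{\{1\}}=\G_a$. We do not assume that the other $M_S$ are unital. Let $p\in T$. Over $R/p$, multiplication by $p$ kills $M_1$ and $VM_1\subset M_2$. So there is a unique additive polynomial $\theta\in(R/p)[X]$ with
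\[
px=V\theta(x_0)\qquad\text{for }x\in M_2.
\]

\begin{defn}
The system $\uM$ has \emph{height one at} a prime ideal $\ep\ni p$ if $\theta$ has degree $p$ modulo $\ep$. It has \emph{height one} if this holds for all $p\in T$ and all $\ep\ni p$.
\end{defn}

For $\uW_c$ we have $\theta=(1+\phi_p)^{-1}(X^p)$, so $\uW_c$ has height one. The condition involves only the fibres of the $M_{\{1,p\}}$. Hence it is inherited by all infinitesimal deformations.

\begin{theorem}\label{unital}
Let $R$ be any ring and $\uM$ a system of height one. Then there is a unique $F$-isomorphism $\uW\to\uM$. Consequently $\uM\cong\uW_c$ for a unique $c\in U_T(R)$, by a unique isomorphism. Thus $U_T$ is the fine moduli functor of the systems of height one.
\end{theorem}

\begin{proof}
By Proposition \ref{versch} it suffices to prove the first statement. By uniqueness and passage to the limit we may assume $T$ finite.

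First let $R=k$ be an algebraically closed field. Let $p$ be its characteristic, or a prime outside $T$ if the characteristic is zero. By Lemma \ref{typical} we may replace $T$ by $T_p$. The case $T=\{1\}$ is clear, so assume $p\in T$.

Multiplication by $p$ has zero differential, so $\theta=aX^p$ with $a\ne0$. Filter $M_j$ by the ideals $V^iM_{j-i}$, with graded pieces $\gr^i\cong\G_a$. As $V$ is additive, $p:\gr^i\to\gr^{i+1}$ is given by $\theta$. Hence
\begin{equation}\label{pi}
p^i:\gr^0\to\gr^i\quad\text{is}\quad X\mapsto a_iX^{p^i},\qquad a_i\ne0.
\end{equation}
It follows that the kernel of $M_j(k)\to k$ is the nilpotent ideal $pM_j(k)$. Lift $1$ to an idempotent $e\in M_j(k)$. The group $\{x-ex\}$ is equal to $p$ times itself, so it is zero. Since $M_j$ is reduced, $e$ is a unit element. The maps $\pi$ and $F$ preserve the unit elements, by uniqueness of idempotent lifts.

The kernel of $M_j^\times\to\G_m$ is smooth, connected and killed by a power of $p$, hence unipotent. So the maximal torus of $M_j^\times$ maps isomorphically onto $\G_m$. In other words, the cocharacters of $M_j$ correspond bijectively to their images in $M_1$. Let $\tau_j$ be the one with image $t$. Then $\pi\tau_j=\tau_{j-1}$ and $F\tau_j(t)=\tau_{j-1}(t^p)$.

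By \eqref{pi}, $\tau_j(t)$ acts on $\gr^i$ as multiplication by $t^{p^i}$. Lemma \ref{smooth}~b) gives homomorphisms $f_j:W_j\to M_j$. They commute with $\pi$ and $F$ by density, and $f_1$ is the identity. The induced map $g_i$ on $\gr^i$ satisfies $g_i(X^{p^i})=a_iX^{p^i}$ by \eqref{pi}. So $g_i(X)=a_iX$, and $f_j$ is an isomorphism. Any $F$-isomorphism is the identity on $M_1$. It therefore sends $[t]$ to $\tau_j(t)$ and equals $(f_j)$.

Now let $R$ be arbitrary. All geometric fibres of $M_S$ are isomorphic to $W_S$. By Theorem \ref{etale}~a), $M_S$ is \'etale locally isomorphic to $W_S$, and in particular unital. By Theorem \ref{etale}~b) the functor of $F$-isomorphisms $\uW\to\uM$ is an open and closed subscheme of $\prod_{S\peq T}\Isom(W_S,M_S)$. So it is \'etale over $R$. It has exactly one point over every algebraically closed field, hence it is isomorphic to $\spec R$.
\end{proof}

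The height condition is very often automatic.

\begin{prop}\label{height}
Let $\uM$ be a system with $M_{\{1\}}$ unital. For $p\in T$ let $Z_p$ be the set of $\ep\ni p$ at which $\uM$ does not have height one.\\
a) For $\ep\in Z_p$ we have $p=0$ in $R_\ep$.\\
b) If $p^2\in T$, then $Z_p$ is open and closed in $\spec R$, and $p$ kills $M_{\{1,p\}}$ over it.\\
c) If $T$ contains all powers of $p$, then $p$ kills every $M_S$ over $Z_p$.
\end{prop}

\begin{proof}
a) Let $R$ be local with residue field $k$ of characteristic $p$, and assume $p\ne0$ in $R$. The Frobenius congruence for the universal point of $M_2$ gives a polynomial $\delta$ with $F(x)=x_0^p+p\delta(x)$. Since $F$ is additive and $FV=p$, the polynomials
\[
\delta(x+y)-\delta(x)-\delta(y)+C_p(x_0,y_0)\qquad\text{and}\qquad\delta(Vz)-z
\]
are killed by $p$. So their coefficients lie in the maximal ideal. Over $k$ the map $x\mapsto(x_0,\delta(x))$ from $M_2$ to $W_2$ is therefore additive and commutes with $V$. Hence $\theta=X^p$ over $k$.

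b) Work over $R/p$. For $x\in M_3$ write $px=Vy$ with $y\in M_2$, so that $y_0=\theta(x_0)$. Applying $F$ gives $pF(x)=py$ in $M_2$. Since $F(x)_0=x_0^p$, this means
\begin{equation}\label{theta}
\theta(X^p)=\theta(\theta(X)).
\end{equation}
Over a field, $\theta(\theta(X)-X^p)=0$ forces $\theta=0$ or $\theta=X^p$. So the coefficient of $X^p$ in $\theta$ takes the value $0$ on $Z_p$ and the value $1$ on the rest of $\spec R/p$. Hence $Z_p$ is open and closed in $\spec R/p$, and by a) also in $\spec R$.

Over $Z_p$ the coefficients of $\theta$ generate a nilpotent ideal $\mathfrak a$. Equation \eqref{theta} gives $\mathfrak a=\mathfrak a^2$. So $\theta=0$.

c) Work over $Z_p$, and assume that $p$ kills $M_j$ for some $j\ge2$. On $M_{j+1}$ we then have $px=V^j\theta_j(x_0)$ for some polynomial $\theta_j$. For $y\in M_{j+2}$ write $py=V^jw$ with $w\in M_2$. Then
\[
V^j\theta_j(y_0^p)=pF(y)=FV^jw=V^{j-1}(pw)=0.
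\]
Hence $\theta_j=0$. By induction $p$ kills all $M_j$, and by Lemma \ref{typical} all $M_S$.
\end{proof}

\section{The universal deformation}

Let $\uM$ be a system. Choose a coordinate on $M=M_{\{1\}}$, and let $r$ be its parameter. Let $\et\subset R$ be the ideal of elements killed by a product of elements of $T$.

We use the following case of \cite[Theorem 3]{DO}. If $\et=0$, there is a unique $F$-isomorphism $\uM\to\uW^M$ which is the identity on $M$, and it commutes with the $V_p$. The hypothesis of that theorem is that $M(C)$ has no $T$-torsion for certain algebras $C$ without $T$-torsion. It is satisfied because $M(C)\subset M(C[1/p])$ and $p$ acts invertibly on $M$ over $R[1/p]$.

Assume that $r$ acts bijectively on $\et$. This holds for example if $\et=0$ or if $r$ is a unit. With $\bar R=R/\et$ we then have
\begin{equation}\label{glue}
R=R[1/r]\times_{\bar R[1/r]}\bar R.
\end{equation}
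So a morphism between affine spaces over $R$ is the same as a pair of morphisms over $R[1/r]$ and $\bar R$ which agree over $\bar R[1/r]$.

Over $R[1/r]$ we identify $\uW^M$ with $\uW$ by means of $\ell$. An element $c\in U_T(R[1/r])$ vanishes over $\bar R[1/r]$, since the Witt vectors of this ring have no $T$-torsion. So the automorphisms $1+\phi_p$ of Proposition \ref{versch}, and their inverses, glue with the identity over $\bar R$. Replacing $V_p$ by $V_p(1+\phi_p)$ in $\uW^M$ gives a system $\uW^M_c$ over $R$. For $M=\G^{(r)}$ we write $\uW^{(r)}_c$.

\begin{theorem}\label{main}
Let $R$ be any ring, and let $r\in R$ act bijectively on $\et$. Consider the systems $\uM$ with parameter $r$ which have height one over $R[1/r]$. The latter condition is automatic if no local ring of $R[1/r]$ has characteristic $p\in T$.\\
a) For each such $\uM$ there are a unique $c\in U_T(R[1/r])$ and a unique isomorphism $\uM\cong\uW^M_c$ which is the identity on $M=M_{\{1\}}$. All pairs $(M,c)$ occur.\\
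b) All these systems are of the form $\uW^{(r)}_c$ if and only if \eqref{koszul} is exact for every prime $p$. In that case there are a unique $c$ and a unique isomorphism $\uM\cong\uW_c^{(r)}$ which is strict on $M$.
\end{theorem}

\begin{proof}
The statement about the height condition is Proposition \ref{height}~a).

a) We have unique $F$-isomorphisms $\uM\to\uW^M$ inducing the identity on $M$: over $\bar R$ by the theorem of Deninger and Oh, and over $R[1/r]$ by Theorem \ref{unital}. They agree over $\bar R[1/r]$ by uniqueness. By \eqref{glue} they and their inverses glue to $R$. The transported Verschiebung is the usual one over $\bar R$. Over $R[1/r]$ it is given by a unique $c$. So it is the Verschiebung of $\uW^M_c$. Conversely, every $\uW^M_c$ has height one over $R[1/r]$.

b) follows from a) and Theorem \ref{line}.
\end{proof}

For $N=\et=0$ all conditions hold and $c=0$. This case is \cite[Corollaries 7 and 8]{DO}.

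Let $k$ be a field and $r_0\in k$. Let $R$ be a local ring with nilpotent maximal ideal and residue field $k$. By a \emph{deformation} of $\uW^{(r_0)}$ to $R$ we mean a system $\uM$ over $R$, together with an isomorphism $\uM\otimes k\cong\uW^{(r_0)}$ and a lift of the standard generator of the Lie algebra of $M_{\{1\}}\otimes k$. This lift determines the parameter $r$.

\begin{cor}\label{univ}
Assume that $r_0\ne0$ or that $k$ has characteristic zero. Then every deformation of $\uW^{(r_0)}$ to $R$ is uniquely isomorphic to $\uW^{(r)}_c$, for a unique lift $r$ of $r_0$ and a unique $c\in U_T(R)$ reducing to $0$. In particular $\uW^{(q)}$ is the universal deformation unless the characteristic of $k$ belongs to $T$.
\end{cor}

\begin{proof}
Either $r$ is a unit or $R$ is a $\Q$-algebra. In both cases Theorem \ref{main}~b) applies, and $U_T(R[1/r])=U_T(R)$. Its uniqueness statement over $k$ shows that $c$ reduces to $0$ and that the isomorphism lifts the given one. If the characteristic of $k$ is not in $T$, then $U_T(R)=\{0\}$.
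\end{proof}

\begin{cor}\label{big}
Let $T=\N$.\\
a) If $\spec R$ is connected, then a unital system over $R$ is either killed by a prime number, or it is uniquely isomorphic to $\uW_c$ for a unique $c\in U_\N(R)$.\\
b) Over an arbitrary ring $R$, all unital systems are isomorphic to $\uW$ if and only if $R$ has no non-zero nilpotent torsion element and no direct factor of prime characteristic.
\end{cor}

\begin{proof}
a) By Proposition \ref{height} each $Z_p$ is empty or all of $\spec R$. In the second case $p$ kills the system. If all $Z_p$ are empty, Theorem \ref{unital} applies.

b) Assume the two conditions. Then all $Z_p$ are empty, by Proposition \ref{height}. If $W_\infty(R)$ had a non-zero element killed by $p$, its first non-zero coordinate would be a nilpotent torsion element by \eqref{ptors}. So $U_\N(R)=\{0\}$.

Conversely, a non-zero nilpotent torsion element yields a prime $p$ and an element $a\ne0$ with $a^2=pa=0$. By homogeneity the coordinates of $p[a]$ are $pa$ and multiples of $a^p,a^{p^2},\dots$, so $p[a]=0$. Then $c_{p,0}=[a]$ defines a non-zero element of $U_\N(R)$. Over a direct factor of characteristic $p$, Example \ref{wild} provides a unital system killed by $p$.
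\end{proof}

\begin{exmp}
The ring $R=\Z[s]/(ps)$ is reduced and connected, and it has $p$-torsion. For $T=\N$, Corollary \ref{big} shows that $\uW$ is the only unital system over $R$. For $T=\{1,p,\dots,p^n\}$ with $2\le n<\infty$ the situation is different. The element $c_0=V^{n-1}[s]\in W_n(R)$ is killed by $p$. It defines a unital system which equals $\uW$ along $s=0$ but is not isomorphic to $\uW$. So for finite $T$ there are non-trivial unital deformations over reduced bases with $T$-torsion.
\end{exmp}

\begin{exmp}\label{wild}
Let $T=\N$, and let $A$ be a commutative $\F_p$-algebra of finite dimension $d$ in which $x^p=0$ for all $x$. Then $A$ is nilpotent. Choose a basis $e_0,\dots,e_{d-1}$ such that $Ae_i$ lies in the span of the $e_j$ with $j>i$. Adjoin basis vectors $e_d,e_{d+1},\dots$ all of whose products are zero, and call the resulting algebra $\tilde A$. For $\F_p$-algebras $C$ put
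\[
M_j(C)=C\otimes\tilde A/(e_i\mid i\ge j),\qquad F=0,\qquad Ve_i=e_{i+1}.
\]
The axioms hold because $p=0$ and $x^p=0$. By Lemma \ref{typical} we get a system on $\N$ with parameter $0$ and with $M_d(\F_p)=A$. Multiplying the product by an indeterminate $s$ gives a system over $\F_p[s]$ whose fibre at $s=0$ is $\uW^{(0)}$.

Thus every such algebra $A$ occurs in a deformation of $\uW^{(0)}$ over the affine line. The hypothesis on $\et$ in Theorem \ref{main} and the hypothesis on $r_0$ in Corollary \ref{univ} therefore cannot be omitted.

Finally, adjoin a unit to $\tilde A$ as a new first basis vector, keep the shift $V$, and put $F(x)=\pi(x)^p$. This gives a unital system killed by $p$. So both cases of Corollary \ref{big}~a) occur.
\end{exmp}

\end{document}
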